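\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\BC}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\me}{\mathfrak m}
\newcommand{\X}{\mathfrak X}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\I}{\mathcal I}
\newcommand{\Z}{\mathcal Z}
\newcommand{\cl}{\mathcal L}
\newcommand{\lb}{\lambda}
\newcommand{\ap}{\alpha}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\lev}{lev}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title[Kostka--Foulkes polynomials for arbitrary representations]
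{Kostka--Foulkes polynomials and separation of variables for arbitrary
representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section*{Introduction}

Let $G$ be a connected complex reductive group with Lie algebra $\g$. The
theory of Lusztig's $q$-analogues of weight multiplicity rests on three facts
about the adjoint representation. Dominant line bundles on $T^*(G/B)$ have no
higher cohomology \cite{br}. The algebra $\BC[\g]$ is free over its invariants
\cite{ko}. The $q$-analogues expand the irreducible characters in an orthogonal
basis, that of Hall--Littlewood polynomials \cite{gu}.

Panyushev \cite{pa} attached polynomials $\me^\mu_{\lb,\Psi}(q)$ to a
$B$-submodule $N$, with multiset of weights $\Psi$, of any $G$-module $V$. For
semisimple $G$ he proved that their coefficients are non-negative if
$\mu+\rho-|\Psi|$ is dominant, where $|\Psi|$ is the sum of $\Psi$. For the
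little adjoint module he found a much larger range of positivity and carried
over the Hall--Littlewood theory. He traced this to the fact that the null-cone
is an irreducible normal complete intersection. Vanishing theorems have since
been proved for other particular families, such as cyclic quivers \cite{fi,hu}
and root ideals of $\mathfrak{gl}_n$ \cite{ka}. The purpose of this article is
to show that all three facts have counterparts for \emph{every} $G$-module $V$.
Nothing is assumed about its invariants or its null-cone.

The first result concerns the subspaces $N=V^{\xi>0}$ spanned by the weights
that are positive on a generic dominant $\xi$. Every component of the null-cone
has the form $G{\cdot}N$ for such an $N$. We attach to $V$ a zonotope $\Z$ and
let $\rho_\xi$ be its vertex in the direction $\xi$. If
\[
   \mu+\rho-\rho_\xi\quad\text{is dominant},
\]
then the line bundle of weight $\mu$ on $G\times_BN$ has no higher cohomology,
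and all $\me^\mu_{\lb,\Psi}(q)$ have non-negative coefficients
(Theorem~\ref{thm:van}, Corollary~\ref{cor:pos}). For self-dual $V$ one has
$\rho_\xi=\frac12|\Psi|$, so the term $|\Psi|$ in the general bound is halved.
For $V=\g$ this is Broer's theorem for dominant weights, and for the little
adjoint module it is \cite[Cor.\,4.3]{pa}.

The second and main result replaces Kostant's theorem. Freeness over
$\BC[V]^G$ is rare, so we enlarge $\BC[V]^G$ to the algebra $\Lambda$ of
covariants between the finitely many simple modules $V_\lb$ with
$\lb+\rho\in\Z$. For $V=\g$ this is still $\BC[\g]^G$. We prove that
\emph{any two modules of covariants are Tor-independent over $\Lambda$, and
that their tensor product embeds by multiplication in the algebra of all
covariants}. This is the bottom step of a filtration of the latter algebra, or
equivalently of $\BC[G\times V]$. Its layers are sums of Tor-independent
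products $\D_\nu\otimes_{\Lambda_\nu}\D'_\nu$, where $\Lambda_\nu$ is an algebra
of the same kind for a Levi subgroup, and $\D_\nu$, $\D'_\nu$ are modules of
sections whose graded multiplicities are series $\me^\mu_{\lb,\Psi}(q)$
(Theorem~\ref{thm:main}). For $V=0$ this is the Peter--Weyl theorem. Taking
characters, we obtain Hall--Littlewood polynomials for every $V$, with a
Cauchy identity, an identity of Kato type and, for self-dual $V$, orthogonality
relations (Theorem~\ref{thm:HL}).

The proofs use ideas from two sources. Testing an extreme generator in a Koszul
complex against the Borel--Weil--Bott theorem is Broer's method \cite{br}, also
used in \cite[Thm.\,4.10]{pa}. The use of zonotopes to control such complexes,
and algebras of the kind $\Lambda$, are due to \v Spenko and Van den Bergh
\cite{sv1}; see also \cite{hs}. Semi-orthogonal decompositions of the
\emph{derived} category of $V/G$ into parts induced from Levi subgroups are
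constructed in \cite{sv2,bpt}, and Section~\ref{sec:def} is a version of the
combinatorics behind them. What is new here is that the induced objects, and
the components of every free module, are modules rather than complexes. This
gives the positivity. It also says that the ideals of our filtration are
stratifying in the sense of \cite{cps}. Related statements are known for
Grassmann flips \cite{bcfmv} and, with a different kind of standard module,
for current algebras \cite{kh}.

\section{Notation}

Fix $T\subset B\subset G$, the roots of $B$ being positive. Let $\X$ be the
character group of $T$, $\X_+$ the set of dominant weights, $W$ the Weyl group,
$\varepsilon$ its sign character, and $\rho$ the half-sum of the positive
roots. The space $E=\X\otimes\mathbb R$ carries a $W$-invariant scalar product
with norm $\|\cdot\|$. The sum of a finite multiset $\Phi$ in $\X$ is written
$|\Phi|$. Let $V_\lb$ be the simple module with highest weight $\lb$, and
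$\chi_\lb$ its character. We call $\lb$ a \emph{type} of a $G$-module if the
dual module $V_\lb^*$ occurs in it.

Throughout, $V$ is a finite-dimensional $G$-module and $R=\BC[V]$. Weights are
counted with multiplicity. For $\xi\in E$, let $V^{\xi>0}$ be the sum of the
weight spaces with $(\beta,\xi)>0$, and define $V^{\xi\ge0}$, $V^{\xi=0}$,
etc., in the same way. We say that $\xi$ is \emph{generic} if it is orthogonal
to no root and to no nonzero weight of $V$. A dominant $\xi$ determines
opposite parabolic subgroups $P\supset B$ and $P^-$, with Lie algebras
$\g^{\xi\ge0}$ and $\g^{\xi\le0}$. Put $L=P\cap P^-$ and $\n=\g^{\xi>0}$. The
Weyl group $W_L$ is the stabiliser of $\xi$. For dominant $x\in E$ and $w\in W$,
\begin{equation}\label{eq:dom}
   (wx,\xi)\le(x,\xi),
\end{equation}
and if $x$ is strictly dominant, equality forces $w\in W_L$. For an
$L$-dominant weight $\mu$, let $U_\mu$ be the simple $L$-module with highest
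weight $\mu$, inflated to $P$ or $P^-$.

We write $\cl(M)^\star$ for the dual of the homogeneous bundle with fibre $M$.
By the Borel--Weil--Bott theorem, $H^i(G/B,\cl(\BC_\gamma)^\star)=V_\lb^*$ if
$w(\gamma+\rho)=\lb+\rho$ with $\lb\in\X_+$ and $\ell(w)=i$, and this group is
zero otherwise. For a $B$-submodule $N\subset V$ and $\mu\in\X$, put
\[
  H^i(N,\mu)=H^i(G\times_BN,\cl(\BC_\mu)^\star)
   =\bigoplus_{j\ge0}H^i(G/B,\cl(S^jN\otimes\BC_\mu)^\star).
\]
This is a graded $G$-equivariant $R$-module. If $M$ is a $P$-module and $\mu$
is $L$-dominant, then
\begin{equation}\label{eq:BP}
 H^i(G/B,\cl(M\otimes\BC_\mu)^\star)=H^i(G/P,\cl(M\otimes U_\mu)^\star).
\end{equation}

Let $\Psi$ be the multiset of weights of $N$. Following \cite{pa}, define
\[
 \prod_{\beta\in\Psi}\frac1{1-qe^\beta}=\sum_\gamma\mathcal P_{\Psi,q}(\gamma)e^\gamma,
 \qquad
 \me^\mu_{\lb,\Psi}(q)=\sum_{w\in W}\varepsilon(w)\,
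        \mathcal P_{\Psi,q}\bigl(w(\lb+\rho)-\mu-\rho\bigr).
\]
These are power series in $q$, and polynomials if $\Psi$ lies in an open
half-space. The Borel--Weil--Bott theorem, applied in each degree $j$, gives
(cf.\ \cite[Thm.\,3.8]{pa})
\begin{equation}\label{eq:euler}
 \me^\mu_{\lb,\Psi}(q)=\sum_{i,j}(-1)^iq^j\dim\Hom_G\bigl(V_\lb^*,H^i(N,\mu)_j\bigr).
\end{equation}

\section{Admissible sets and their first properties}\label{sec:def}

Let $l\subset E$ be a line spanned by a nonzero weight of $V$. Let
$\sigma_l^+$ and $\sigma_l^-$ be the sums of the weights of $V$ on its two
half-lines. Denote by $I_l\subset l$ the closed segment with centre $0$ and
length $\max(\|\sigma_l^+\|,\|\sigma_l^-\|)$, and put
\[
   \Z=\Z(V)=\sum_l I_l .
\]
This polytope is $W$-stable, and $\Z(V^*)=\Z=-\Z$. A set $\Gamma\subset E$ is
\emph{admissible} for $(G,V)$ if $\Gamma=\Z+\Omega$, where $\Omega$ is
non-empty, compact, convex and $W$-stable. The case of main interest is
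$\Gamma=\Z$. The other admissible sets are needed for induction.

For a compact convex set $\Gamma$, let $\Gamma_\xi$ be the face on which
$(\cdot,\xi)$ is maximal. Let $\rho_\xi$ be the sum of the $\xi$-positive
endpoints of those $I_l$ that are not orthogonal to $\xi$. Then
\begin{equation}\label{eq:face}
   (\Z+\Omega)_\xi=\rho_\xi+\Z(V^{\xi=0})+\Omega_\xi .
\end{equation}
If $V$ is self-dual, then $\rho_\xi$ is half the sum of the weights of
$V^{\xi>0}$. From now on, $\Gamma$ is admissible.

\begin{lm}\label{lm:face}
Let $\xi\in E$ and $z\in\Gamma_\xi$.
\begin{itemize}
\item[\sf(i)] $(z,\ap)(\xi,\ap)\ge0$ for every root $\ap$.
\item[\sf(ii)] $z+|\Phi|\in\Gamma$ for every submultiset $\Phi$ of the weights
of $V^{\xi<0}$.
\end{itemize}
\end{lm}
\begin{proof}
Part (i) restates the inequality $(s_\ap z,\xi)\le(z,\xi)$. For (ii), write $z$
according to \eqref{eq:face}. On a line $l$ not orthogonal to $\xi$, the
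summand of $z$ is the $\xi$-positive endpoint of $I_l$. The members of $\Phi$
on $l$ move it towards the other endpoint, by at most the length of $I_l$.
\end{proof}

A point $z\in\Gamma$ is the point of $\Gamma$ nearest to $z+\nu$ if and only if
$z\in\Gamma_\nu$. Hence for every $\lb\in\X_+$ there is a unique vector
$\nu(\lb)$ such that
\[
   \lb+\rho\in\nu(\lb)+\Gamma_{\nu(\lb)} .
\]
The \emph{level} of $\lb$ is $\lev\lb=\|\nu(\lb)\|$, the distance from
$\lb+\rho$ to $\Gamma$. Only finitely many weights have level below a given
bound. The non-empty sets $\X_\nu=\{\lb\in\X_+\mid\nu(\lb)=\nu\}$ are called
\emph{blocks}. The set $\X_0=\{\lb\in\X_+\mid\lb+\rho\in\Gamma\}$, which may be
empty, is the \emph{window} of $\Gamma$.

\begin{lm}\label{lm:block}
Let $\X_\nu$ be a block and $\mu\in\X_\nu$.
\begin{itemize}
\item[\sf(i)] The vector $\nu$ is dominant.
\item[\sf(ii)] Let $L$ be the Levi subgroup attached to $\nu$. Then $\X_\nu$ is
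the window of a set that is admissible for $(L,V^{\nu=0})$.
\item[\sf(iii)] If $\lev\lb\le\|\nu\|$, then $(\lb,\nu)\le(\mu,\nu)$, with
equality exactly when $\lb\in\X_\nu$.
\item[\sf(iv)] Let $\Phi$ be a non-empty submultiset of the weights of
$V^{\nu<0}$. If $\lb\in\X_+$ and $\lb+\rho\in W(\mu+\rho+|\Phi|)$, then
$\lev\lb<\|\nu\|$.
\end{itemize}
\end{lm}
\begin{proof}
Write $\mu+\rho=\nu+z$ with $z\in\Gamma_\nu$.

(i) If $(\nu,\ap)<0$ for a positive root $\ap$, then $(z,\ap)>0$. This
contradicts Lemma~\ref{lm:face}(i).

(ii) The vectors $\nu$, $\rho_\nu$, $\rho-\rho_L$ and the set $\Omega_\nu$ are
$W_L$-stable, where $\rho_L$ is the half-sum of the positive roots of $L$. So
$\nu+\Gamma_\nu-\rho+\rho_L$ is admissible for $(L,V^{\nu=0})$, by
\eqref{eq:face}. Its window consists of the $L$-dominant $\kappa$ with
$\kappa+\rho\in\nu+\Gamma_\nu$, and we must show that these are dominant for
$G$. If a simple root $\ap$ is not a root of $L$, then $(\nu,\ap)>0$, and
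Lemma~\ref{lm:face}(i) gives $(\kappa+\rho,\ap^\vee)>0$. Hence the integer
$(\kappa,\ap^\vee)$ is non-negative.

(iii) We have
$(\lb+\rho,\nu)\le(\nu(\lb),\nu)+(z,\nu)\le\|\nu\|^2+(z,\nu)=(\mu+\rho,\nu)$.
Both inequalities are equalities if $\nu(\lb)=\nu$. Otherwise the second one is
strict.

(iv) By Lemma~\ref{lm:face}(ii), the point $z'=z+|\Phi|$ lies in $\Gamma$. It
does not lie in $\Gamma_\nu$, since $(|\Phi|,\nu)<0$. So $z'$ is not the point
of $\Gamma$ nearest to $z'+\nu=\mu+\rho+|\Phi|$, and the distance from the
latter to $\Gamma$ is less than $\|\nu\|$. This distance is $W$-invariant.
\end{proof}

\section{Vanishing of cohomology and non-negativity}

\subsection{Statement of results}

\begin{thm}\label{thm:van}
Let $\xi\in E$ be dominant, with Levi subgroup $L$. Let $\mu\in\X$ satisfy
$\mu+\rho=\nu+z$, where $\nu\in E$ is dominant and $z\in\Gamma_\xi$.
\begin{itemize}
\item[\sf(i)] If $\mu$ is $L$-dominant, then $H^i(V^{\xi\ge0},\mu)=0$ for all
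$i\ge1$.
\item[\sf(ii)] If $\xi$ is generic, then $H^i(V^{\xi>0},\mu)=0$ for all
$i\ge1$, and the $R$-module $H^0(V^{\xi>0},\mu)$ is generated in degree $0$.
\end{itemize}
\end{thm}

\noindent No relation between $\nu$ and $\xi$ is assumed.

\begin{cor}\label{cor:pos}
Let $\xi$ be dominant and generic, and let $\Psi$ be the multiset of weights of
$N=V^{\xi>0}$.
\begin{itemize}
\item[\sf(i)] If $\mu+\rho-\rho_\xi$ is dominant, then $\me^\mu_{\lb,\Psi}(q)$
has non-negative coefficients for all $\lb\in\X_+$. For self-dual $V$, the
condition is that $\mu+\rho-\frac12|\Psi|$ be dominant.
\item[\sf(ii)] If $\rho-\rho_\xi$ is dominant, then $G{\cdot}N$ is normal and
has rational singularities.
\end{itemize}
\end{cor}

\subsection{The Kempf--Weyman complex}
We need the following form of the Koszul resolution
\cite[Thms.\,5.1.2, 5.4.1]{we}. Here $R_+$ is the ideal of the origin, and
$R(-j)$ has its generator in degree $j$.

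\begin{lm}\label{lm:KW}
For every $B$-submodule $N\subset V$ and every $\mu\in\X$ there is a finite
complex of graded equivariant free $R$-modules
\[
 F^i=\bigoplus_{j\ge0}H^{i+j}\bigl(G/B,\cl(\wedge^j(V/N)\otimes\BC_\mu)^\star\bigr)
      \otimes R(-j)
\]
such that $dF^i\subset R_+F^{i+1}$ and $H^i(F^\bullet)=H^i(N,\mu)$ for all
$i\in\mathbb Z$.
\end{lm}

Filtering $\wedge^j(V/N)$ by characters, we see that every type $\lb$ of the
$j$-th space of generators satisfies
\begin{equation}\label{eq:gen}
   \lb+\rho=w(\mu+\rho+|\Phi|)
\end{equation}
for some $w\in W$ and some $j$-element submultiset $\Phi$ of the weights of
$V/N$.

\subsection{Proof of Theorem~\ref{thm:van}}
Let $N=V^{\xi\ge0}$ in case (i), and $N=V^{\xi>0}$ in case (ii), where $P=B$.
In both cases $N$ is $P$-stable, $\mu$ is $L$-dominant, and the nonzero weights
of $V/N$ are those of $V^{\xi<0}$. We estimate $(\lb,\xi)$ from both sides.

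Let $\lb$ be a type of $F^i/R_+F^i$. By \eqref{eq:gen} and
Lemma~\ref{lm:face}(ii),
\[
  \lb+\rho=w\nu+w(z+|\Phi|)\in w\nu+\Gamma .
\]
Now $(w\nu,\xi)\le(\nu,\xi)$ by \eqref{eq:dom}, and $(z,\xi)$ is the maximum of
$(\cdot,\xi)$ on $\Gamma$. Hence
\begin{equation}\label{eq:upper}
   (\lb,\xi)\le(\mu,\xi).
\end{equation}

Next, let $\lb$ be a type of $H^i(N,\mu)_j$. Use \eqref{eq:BP} and a
composition series of the $P$-module $S^jN\otimes U_\mu$. We find an
$L$-dominant weight $\gamma$ of this module and an element $u\in W$ of length
$i$ with $\lb+\rho=u(\gamma+\rho)$. Then
\begin{equation}\label{eq:lower}
   (\lb,\xi)\ge(\gamma,\xi)\ge(\mu,\xi).
\end{equation}
The first inequality is \eqref{eq:dom}, and it is strict if $i>0$. Indeed,
equality forces $u\in W_L$, and then $u=1$, because $\gamma+\rho$ and
$\lb+\rho$ are both strictly $L$-dominant. In case (ii), the second inequality
is strict if $j>0$.

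If $F^\bullet=0$, there is nothing to prove. Otherwise take the largest $i$
with $F^i\ne0$. Since $dF^{i-1}\subset R_+F^i$, the module $H^i(N,\mu)$ maps
onto $F^i/R_+F^i$. So every type of $F^i/R_+F^i$ satisfies both
\eqref{eq:upper} and \eqref{eq:lower}. It follows that $i=0$ and that, in case
(ii), all generators of $F^0$ have degree $0$. \qed

\subsection{Proof of Corollary~\ref{cor:pos}}
Take $\Gamma=\Z$, so that $\Gamma_\xi=\{\rho_\xi\}$. Part (i) follows from
Theorem~\ref{thm:van}(ii) and \eqref{eq:euler}. In (ii), the theorem applies to
$\mu=0$. It shows that $R\to\BC[G\times_BN]$ is onto and that the collapsing
$f\colon G\times_BN\to G{\cdot}N$ satisfies
$\mathbf Rf_*\mathcal O=\mathcal O$. Since $G\times_BN$ is smooth, $G{\cdot}N$
is normal, and it has rational singularities by \cite[Thm.\,1]{kov}. (This use
of \cite{kov} is taken from \cite[6.4]{pa}.) \qed

\begin{rmk}
Let $G$ be semisimple. The weights of $V$ add up to $0$. Hence
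$|\Psi|-\rho_\xi$ is the vertex in the direction $\xi$ of the $W$-stable
zonotope defined like $\Z$, with $\min$ in place of $\max$. In particular it is
dominant. So for these $N$ the range in Corollary~\ref{cor:pos}(i) always
contains that of \cite[Thm.\,3.2(i)]{pa} with $P=B$.
\end{rmk}

\section{The algebra of covariants and separation of variables}

\subsection{Statement of the main theorem}
Write $\Mor_G$ for the space of equivariant polynomial maps. Pointwise
composition makes
\[
 \A=\bigoplus_{\lb,\kappa\in\X_+}\A_{\lb\kappa},\qquad
 \A_{\lb\kappa}=\Mor_G\bigl(V,\Hom(V_\kappa,V_\lb)\bigr),
\]
a graded algebra. Its part of degree $0$ is spanned by the orthogonal
idempotents $e_\lb=\mathrm{id}_{V_\lb}$. By the Peter--Weyl theorem,
\begin{equation}\label{eq:PW}
 \BC[G\times V]=\bigoplus_{\lb,\kappa}V_\lb^*\otimes\A_{\lb\kappa}\otimes V_\kappa,
\end{equation}
where $\varphi\otimes f\otimes v$ is the function
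$(g,x)\mapsto\varphi(gf(x)v)$.

Our $\A$-modules are graded, bounded below, and satisfy
$M=\bigoplus_\lb e_\lb M$. They have minimal projective resolutions. The exact
functor $M\mapsto\bigoplus_\lb(V_\lb\otimes M)^G$ identifies equivariant
$R$-modules with left $\A$-modules, and takes $V_\kappa^*\otimes R$ to
$\A e_\kappa$. Given $S\subset\X_+$, we say that a left module is
\emph{resolved by $S$} if every term of its minimal resolution is a sum of
shifts of modules $\A e_\kappa$ with $\kappa\in S$. Right modules are treated
in the same way.

Let $\X_\nu$ be a block, and let $P,P^-,L$ be attached to $\nu$. Put
$e^\nu=\sum_{\mu\in\X_\nu}e_\mu$ and $U=\bigoplus_{\mu\in\X_\nu}U_\mu$. (In
this section $e^\nu$ always denotes this idempotent.) Define
\begin{gather*}
 \Lambda_\nu=\Mor_L\bigl(V^{\nu=0},\Hom(U,U)\bigr),\\
 \D_\nu=\bigoplus_\lb\Mor_P\bigl(V^{\nu\ge0},\Hom(U,V_\lb)\bigr),\qquad
 \D'_\nu=\bigoplus_\lb\Mor_{P^-}\bigl(V^{\nu\le0},\Hom(V_\lb,U)\bigr).
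\end{gather*}
Both $V^{\nu\ge0}$ and $V^{\nu\le0}$ embed in $V$ and project onto
$V^{\nu=0}$. So composition makes $\D_\nu$ an $(\A,\Lambda_\nu)$-bimodule and
$\D'_\nu$ a $(\Lambda_\nu,\A)$-bimodule. By Frobenius reciprocity, $\D_\nu$
corresponds to the $R$-module $\bigoplus_{\mu\in\X_\nu}H^0(V^{\nu\ge0},\mu)$.
For $\nu=0$ we get $\D_0=\A e^0$, $\D'_0=e^0\A$ and $\Lambda_0=e^0\A e^0$.

Finally, let $\I_{\le r}$ and $\I_{<r}$ be the two-sided ideals of $\A$
generated by the $e_\lb$ of level $\le r$ and of level $<r$, respectively.

\begin{thm}\label{thm:main}
Let $V$ be any $G$-module and $\Gamma$ any admissible set.
\begin{itemize}
\item[\sf(i)] For every $\lb\in\X_+$, the module $\I_{\le0}e_\lb$ is resolved
by the window $\X_0$.
\item[\sf(ii)] For every block $\X_\nu$, we have
$\Tor_i^{\Lambda_\nu}(\D_\nu,\D'_\nu)=0$ for all $i\ge1$.
\item[\sf(iii)] For every $r\ge0$, multiplication induces an isomorphism of
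graded $\A$-bimodules
\[
   \bigoplus_{\|\nu\|=r}\D_\nu\otimes_{\Lambda_\nu}\D'_\nu\ \simeq\ \I_{\le r}/\I_{<r}.
\]
\end{itemize}
\end{thm}

In terms of $R$-modules, part (i) reads as follows. In a free equivariant
module, take the submodule generated by all isotypic components whose types lie
in the window. Then the minimal generators of all its syzygy modules also have
types in the window.

We record a formal observation. Suppose that $M$ is resolved by a finite set
$S$, with resolution $F_\bullet$, and put $e=\sum_{\kappa\in S}e_\kappa$. Then
$eF_\bullet$ is a projective resolution of $eM$ over $e\A e$, and
$\A e\otimes_{e\A e}eF_\bullet=F_\bullet$. Therefore
\begin{equation}\label{eq:formal}
  \A e\otimes_{e\A e}eM\simeq M,\qquad
  \Tor_i^{e\A e}(\A e,eM)=0\quad(i\ge1).
\end{equation}
In particular, (i) implies (ii) for $\nu=0$ and (iii) for $r=0$.

\subsection{The modules $\D_\nu$ and $\D'_\nu$}
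For $\mu\in\X_\nu$, the module $U_\mu$ is the sum of the weight spaces of
$V_\mu$ on which $(\cdot,\nu)$ is maximal. Let
$\iota\colon U\to\bigoplus V_\mu$ and $\pi\colon\bigoplus V_\mu\to U$ be the
inclusion and the projection. They are equivariant for $P$ and $P^-$,
respectively.

\begin{prop}\label{pr:std}
Let $\X_\nu$ be a block, $r=\|\nu\|$, and $\bar\A=\A/\I_{<r}$.
\begin{itemize}
\item[\sf(i)] If $\lev\lb\le r$ and $\lb\notin\X_\nu$, then $e_\lb\D_\nu=0$ and
$\D'_\nu e_\lb=0$.
\item[\sf(ii)] The maps $\A e^\nu\to\D_\nu$, $f\mapsto f\iota$, and
$e^\nu\A\to\D'_\nu$, $f\mapsto\pi f$, are onto. Their kernels are resolved by
the weights of level $<r$.
\item[\sf(iii)] These maps give identifications $\D_\nu=\bar\A e^\nu$,
$\D'_\nu=e^\nu\bar\A$ and $\Lambda_\nu=e^\nu\bar\A e^\nu$, compatible with all
products and module structures.
\end{itemize}
\end{prop}
\begin{proof}
Let $w_0$ be the longest element of $W$. Transposition is an anti-automorphism
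of $\A$ that sends $e_\lb$ to $e_{-w_0\lb}$. It carries the block $\X_\nu$ of
$\Gamma$ to the block $\X_{-w_0\nu}$ of the admissible set $-\Gamma$. After
translation by $w_0$, it carries $\D'_\nu$ to the corresponding module
$\D_{-w_0\nu}$. So in (i) and (ii) it suffices to treat $\D_\nu$.

(i) Let $\mu\in\X_\nu$. All weights of $S^j(V^{\nu\ge0})\otimes U$ have scalar
product at least $(\mu,\nu)$ with $\nu$. By Lemma~\ref{lm:block}(iii), no
weight of $V_\lb$ has this property.

(ii) By Theorem~\ref{thm:van}(i) with $\xi=\nu$, the complex $F^\bullet$ of
Lemma~\ref{lm:KW} is the minimal free resolution of $H^0(V^{\nu\ge0},\mu)$. Its
part with $j=0$ is $V_\mu^*\otimes R\subset F^0$. By \eqref{eq:gen} and
Lemma~\ref{lm:block}(iv), all other generators have types of level $<r$. By
(i), such types do not occur in $H^0(V^{\nu\ge0},\mu)$. Hence
$F^0=V_\mu^*\otimes R$, which proves the claim.

(iii) By (ii), the kernel of $\A e^\nu\to\D_\nu$ lies in $\I_{<r}e^\nu$. By
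(i), it contains $\I_{<r}e^\nu$. The same holds for $\D'_\nu$.

Now repeat the comparison of weights in (i) for $\lb\in\X_\nu$. It shows that
an element of $e^\nu\D_\nu$ takes values in $\Hom(U,U)$ and depends only on the
projection $x_0\in V^{\nu=0}$ of its argument $x$. Thus
$e^\nu\D_\nu=\Lambda_\nu$, and likewise $\D'_\nu e^\nu=\Lambda_\nu$.
Explicitly, for $f\in e^\nu\A e^\nu$ put
$\bar f=\pi f\iota|_{V^{\nu=0}}\in\Lambda_\nu$. Then
\[
 f(x)\iota=\iota\bar f(x_0)\quad(x\in V^{\nu\ge0}),\qquad
 \pi f(x)=\bar f(x_0)\pi\quad(x\in V^{\nu\le0}).
\]
These two formulae give all the required compatibilities.
\end{proof}

\subsection{Two lemmas}
The first lemma passes from a Levi subgroup to $G$. It uses the vanishing
theorem a second time, now to resolve $\D_\nu$ on the right.

\begin{lm}\label{lm:levi}
Let $\X_\nu$ be a block. If Theorem~\ref{thm:main}{\sf(i)} holds for
$(L,V^{\nu=0})$ and all its admissible sets, then
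$\Tor_i^{\Lambda_\nu}(\D_\nu,\D'_\nu)=0$ for $i\ge1$.
\end{lm}
\begin{proof}
Put $R_0=\BC[V^{\nu=0}]$. For a rational $L$-module $Y$, consider the right and
left $\Lambda_\nu$-modules
\[
   C(Y)=(R_0\otimes Y\otimes U^*)^L,\qquad C'(Y)=(R_0\otimes U\otimes Y)^L .
\]
By Lemma~\ref{lm:block}(ii), $\X_\nu$ is a window for $(L,V^{\nu=0})$. So the
hypothesis and \eqref{eq:formal} give
\begin{equation}\label{eq:CC}
   \Tor_i^{\Lambda_\nu}(C(Y),C'(Y'))=0\qquad(i\ge1)
\end{equation}
for simple $Y,Y'$, and hence for all $Y,Y'$.

Fix $\lb$, and take the $L$-invariants in the standard complex for
$\n$-cohomology:
\[
   C^k=\bigl(\wedge^k\n^*\otimes\BC[V^{\nu\ge0}]\otimes V_\lb\otimes U^*\bigr)^L .
\]
The differential is $\Lambda_\nu$-linear, because $\n$ acts trivially on $U$
and on the subalgebra $R_0\subset\BC[V^{\nu\ge0}]$. As a $\Lambda_\nu$-module,
$C^k=C(\wedge^k\n^*\otimes\BC[V^{\nu>0}]\otimes V_\lb)$. By Frobenius
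reciprocity,
\[
 H^k(C^\bullet)=H^k\bigl(P,\BC[V^{\nu\ge0}]\otimes V_\lb\otimes U^*\bigr)
  =\bigoplus_{\mu\in\X_\nu}\bigl(V_\lb\otimes H^k(V^{\nu\ge0},\mu)\bigr)^G .
\]
So Theorem~\ref{thm:van}(i) yields a finite exact sequence
\[
   0\to e_\lb\D_\nu\to C^0\to C^1\to\dots\to C^{\dim\n}\to0 .
\]
By transposition, each $\D'_\nu e_\kappa$ has a finite right resolution by
modules $C'(Y')$.

If two modules are Tor-independent of a given module, then so is the kernel of
a surjection between them. Apply this along the first sequence, from right to
left, starting from \eqref{eq:CC}. We find that $e_\lb\D_\nu$ is
Tor-independent of every $C'(Y')$. Applying it along the second sequence, we
find that $e_\lb\D_\nu$ is Tor-independent of $\D'_\nu e_\kappa$.
\end{proof}

The second lemma moves one step down the filtration.

\begin{lm}\label{lm:step}
Let $\lb\in\X_+$ and $r>0$. Put $M=\I_{\le r}e_\lb$ and $M'=\I_{<r}e_\lb$.
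Suppose that $M$ is resolved by the weights of level $\le r$, and that
$\Tor_i^{\Lambda_\nu}(\D_\nu,\D'_\nu e_\lb)=0$ for $i\ge1$ and all blocks with
$\|\nu\|=r$. Then multiplication gives
\[
   \bigoplus_{\|\nu\|=r}\D_\nu\otimes_{\Lambda_\nu}\D'_\nu e_\lb\simeq M/M',
\]
and $M'$ is resolved by the weights of level $<r$.
\end{lm}
\begin{proof}
Let $e'$ and $f$ be the sums of the $e_\kappa$ of level $<r$ and of level $r$,
respectively. Put $e=e'+f$ and $\bar\A=\A/\A e'\A$. By
Proposition~\ref{pr:std},
\[
 \D:=\bar\A f=\bigoplus\D_\nu,\qquad \D':=f\bar\A=\bigoplus\D'_\nu,\qquad
 \Lambda:=f\bar\A f=\prod\Lambda_\nu ,
\]
where $\|\nu\|=r$. We have $M'=\I_{<r}M$ and $eM=e\A e_\lb$. Also
$\Lambda\otimes_{e\A e}e\A=e\A/e\A e'\A=\D'$. So \eqref{eq:formal} gives
\[
  M/M'=\bar\A\otimes_\A M=\D\otimes_{e\A e}e\A e_\lb=\D\otimes_\Lambda\D'e_\lb ,
\]
which is the first claim. Let $F_\bullet$ be the minimal resolution of $M'$. We
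must exclude from it the summands $\A e_\kappa$ of level $>r$ and of level $r$.

\emph{Level $>r$.} Let $\mathbb S_\kappa$ be the one-dimensional quotient of
$e_\kappa\A$ in degree $0$. The summands $\A e_\kappa$ in a minimal resolution
are counted by $\Tor_*^\A(\mathbb S_\kappa,-)$. If $\lev\kappa>r$, these groups
vanish for $M$ by hypothesis, and for $\D$ by Proposition~\ref{pr:std}(ii).
Take a graded free resolution $Q_\bullet$ of $\D'e_\lb$ over $\Lambda$. By the
hypothesis on Tor, $\D\otimes_\Lambda Q_\bullet$ is a resolution of $M/M'$ by
sums of shifts of $\D$. Hence the groups vanish for $M/M'$, and therefore for
$M'$.

\emph{Level $r$.} By Proposition~\ref{pr:std}(ii), the right module $\D'$ has a
projective resolution that begins with $f\A$ and continues with sums of modules
$e_\kappa\A$ of level $<r$. So if $e'K=0$ for a left module $K$, then
$\Tor^\A_i(\D',K)=0$ for $i\ge1$. This applies to $K=\A e_\lb/M'$. Since
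$\A e_\lb$ is projective, we get $\Tor_i^\A(\D',M')=0$ for $i\ge1$. Moreover
$\D'\otimes_\A M'=0$, because $M'=\I_{<r}M'$. Thus the complex
$\D'\otimes_\A F_\bullet$ is exact everywhere.

Now $\D'\otimes_\A\A e_\kappa$ is zero if $\lev\kappa<r$, and equals
$\Lambda e_\kappa\ne0$ if $\lev\kappa=r$. By the previous step, no other
$\kappa$ occurs. So $\D'\otimes_\A F_\bullet$ is an exact complex of projective
$\Lambda$-modules whose differentials have entries of positive degree. By the
graded Nakayama lemma, its terms vanish one after another. Hence $F_\bullet$
has no summand of level $r$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
We prove (i), for all admissible sets at once, by induction on
$\dim G+\dim V$. Fix $\lb$. We may assume that $\I_{\le0}e_\lb\ne0$, that is,
$\A_{\kappa\lb}\ne0$ for some $\kappa\in\X_0$.

Consider a block $\X_\nu$ with $\nu\ne0$ and $\D'_\nu e_\lb\ne0$. Then
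$\A_{\mu\lb}\ne0$ for some $\mu\in\X_\nu$, by Proposition~\ref{pr:std}(ii). So
$\kappa-\mu$ lies in the span of the roots and the weights of $V$. On the other
hand, $(\kappa,\nu)<(\mu,\nu)$ by Lemma~\ref{lm:block}(iii). Hence $\nu$ is not
orthogonal to this span, and
\[
   \dim L+\dim V^{\nu=0}<\dim G+\dim V .
\]
By the induction hypothesis and Lemma~\ref{lm:levi}, we conclude that
$\Tor_i^{\Lambda_\nu}(\D_\nu,\D'_\nu e_\lb)=0$ for $i\ge1$ and for every block
with $\nu\ne0$.

For $r\ge\lev\lb$, the module $\I_{\le r}e_\lb=\A e_\lb$ is resolved by the
weights of level $\le r$. There are finitely many levels below $\lev\lb$.
Applying Lemma~\ref{lm:step} at each positive level, from $\lev\lb$ downwards,
we arrive at (i).

Now that (i) is known for all pairs $(G,V)$, Lemma~\ref{lm:levi} gives (ii).
The descent just described then applies to every $\lb$, and the first claim of
Lemma~\ref{lm:step} gives (iii) for $r>0$. The case $r=0$ follows from (i) and
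\eqref{eq:formal}. \qed

\begin{cor}\label{cor:kostant}
The algebra $\Lambda_0$ has finite global dimension. If $\X_0=\{0\}$, then
$\BC[V]^G$ is a polynomial algebra, and $V\times_{V/\!\!/G}V$ is a reduced and
irreducible complete intersection in $V\times V$.
\end{cor}
\begin{proof}
The minimal resolution of $\I_{\le0}e_\lb$ is finite, by Hilbert's syzygy
theorem. So Theorem~\ref{thm:main}(i) shows that every $e^0\A e_\lb$ has finite
projective dimension over $\Lambda_0$. Each simple graded $\Lambda_0$-module
has a finite resolution by sums of these, obtained by applying $e^0$ to the
Koszul resolution of $V_\kappa^*\otimes R/R_+$. This proves the first claim.

If $\X_0=\{0\}$, then $\Lambda_0=R^G$, which is therefore a polynomial algebra.
In view of \eqref{eq:PW}, parts (ii) and (iii) of the theorem say that
$\Tor_i^{R^G}(R,R)=0$ for $i\ge1$, and that $R\otimes_{R^G}R$ embeds in the
domain $\BC[G\times V]$. The former means that the elements
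$f_k\otimes1-1\otimes f_k$, for basic invariants $f_k$, form a regular
sequence.
\end{proof}

\noindent For the windows considered in \cite{sv1}, finiteness of the global
dimension is proved there.

\section{Hall--Littlewood polynomials of a representation}

In this section $\Gamma=\Z$. Let $J=\sum_w\varepsilon(w)w$, and let
$\langle\ ,\ \rangle$ be the $q$-linear form for which the $\chi_\lb$ are
orthonormal. Below, $\beta$ runs over the weights of $V$. Put
\[
  \Xi=\prod_\beta\frac1{1-qe^\beta},\qquad
  \langle\!\langle f,g\rangle\!\rangle=\langle f,g\,\Xi\rangle .
\]
Then $\langle\!\langle\chi_\lb,\chi_\kappa\rangle\!\rangle$ is the Hilbert
series of $\A_{\lb\kappa}$. For $\mu\in\X_\nu$, define the
\emph{Hall--Littlewood polynomial of $V$} by
\[
  \mathsf P_\mu(q)=J\Bigl(e^{\mu+\rho}\prod_{(\beta,\nu)<0}(1-qe^\beta)\Bigr)\Big/J(e^\rho).
\]
Let $\Psi_\nu$ and $\Psi'_\nu$ be the multisets of weights of $V^{\nu\ge0}$ and
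$(V^*)^{\nu\ge0}$. With $\lb\in\X_+$ and $\mu\in\X_\nu$, form the matrices
\[
 (\mathsf D_\nu)_{\lb\mu}=\me^\mu_{\lb,\Psi_\nu}(q),\qquad
 (\mathsf D'_\nu)_{\mu\lb}=\me^\mu_{\lb,\Psi'_\nu}(q).
\]
Let $\mathsf L_\nu$ be the square submatrix of $\mathsf D_\nu$ with rows in
$\X_\nu$. It is congruent to the identity modulo $q$.

\begin{thm}\label{thm:HL}
\begin{itemize}
\item[\sf(i)] The difference $\mathsf P_\mu(q)-\chi_\mu$ is a combination of
characters of level $<\lev\mu$. Hence the $\mathsf P_\mu(q)$ form a
$\mathbb Z[q]$-basis of $\mathbb Z[\X]^W[q]$.
\item[\sf(ii)] We have
\[
 \langle\!\langle\chi_\lb,\chi_\kappa\rangle\!\rangle
   =\sum_\nu\bigl(\mathsf D_\nu\mathsf L_\nu^{-1}\mathsf D'_\nu\bigr)_{\lb\kappa},
\]
a finite sum over blocks. All entries of $\mathsf D_\nu$, of $\mathsf D'_\nu$
and of $\mathsf D_\nu\mathsf L_\nu^{-1}\mathsf D'_\nu$ have non-negative
coefficients.
\item[\sf(iii)] $\displaystyle\chi_\kappa=\sum_\nu\sum_{\mu\in\X_\nu}
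 \bigl(\mathsf L_\nu^{-1}\mathsf D'_\nu\bigr)_{\mu\kappa}\,\mathsf P_\mu(q)$.
\item[\sf(iv)] Let $V$ be self-dual. Then
$\langle\!\langle\mathsf P_\lb,\mathsf P_\mu\rangle\!\rangle=0$ if $\lb$ and
$\mu$ lie in different blocks, and
$\langle\!\langle\mathsf P_\lb,\mathsf P_\mu\rangle\!\rangle=(\mathsf L_\nu)_{\lb\mu}$
if both lie in $\X_\nu$.
\end{itemize}
\end{thm}
\begin{proof}
(i) Expand the product and use Lemma~\ref{lm:block}(iv).

(ii) By Theorem~\ref{thm:van}(i) and \eqref{eq:euler}, $\mathsf D_\nu$ is the
matrix of Hilbert series of $\D_\nu$, and $\mathsf L_\nu$ is that of
$\Lambda_\nu$. By transposition, $\mathsf D'_\nu$ is that of $\D'_\nu$. Take
the minimal projective resolution of $\D'_\nu e_\kappa$ over $\Lambda_\nu$. Let
$b_\mu\in\mathbb Z[[q]]$ be the alternating sum of the graded multiplicities of
$\Lambda_\nu e_\mu$ in it. Then $\mathsf L_\nu b$ is the column $\kappa$ of
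$\mathsf D'_\nu$. By Theorem~\ref{thm:main}(ii), the Hilbert series of
$e_\lb\D_\nu\otimes_{\Lambda_\nu}\D'_\nu e_\kappa$ equals
$(\mathsf D_\nu b)_\lb=(\mathsf D_\nu\mathsf L_\nu^{-1}\mathsf D'_\nu)_{\lb\kappa}$.
Now sum over the layers in Theorem~\ref{thm:main}(iii).

(iii) Since $\Xi$ is $W$-invariant, the definitions give
\begin{equation}\label{eq:PXi}
  \mathsf P_\mu(q)\,\Xi=\sum_\lb(\mathsf D_\nu)_{\lb\mu}\,\chi_\lb .
\end{equation}
Multiply (ii) by $\chi_\lb$, sum over $\lb$, and divide by $\Xi$.

(iv) The form is now symmetric, so we may assume $\lev\lb\le\lev\mu$. Let
$\mu\in\X_\nu$. By \eqref{eq:PXi} and Proposition~\ref{pr:std}(i),
$\mathsf P_\mu$ is orthogonal to every $\chi_\kappa$ with
$\lev\kappa\le\lev\mu$ and $\kappa\notin\X_\nu$. So (i) gives
$\langle\!\langle\mathsf P_\lb,\mathsf P_\mu\rangle\!\rangle=(\mathsf D_\nu)_{\lb\mu}$,
and this is zero unless $\lb\in\X_\nu$.
\end{proof}

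If $\nu$ is generic, the block is a single weight $\mu$, and
$\mathsf L_\nu=(1-q)^{-\dim V^T}$. The coefficient of $\mathsf P_\mu(q)$ in
$\chi_\kappa$ is then the generalised Kostka--Foulkes polynomial of
$(V^*)^{\nu>0}$ with upper index $\mu$ and lower index $\kappa$. Its
coefficients are non-negative by Corollary~\ref{cor:pos}.

\section{Examples and remarks}

\subsection{}
For $V=\g$ and $\Gamma=\Z$ we have $\nu(\lb)=\lb$. For the little adjoint
module, $\nu(\lb)=\lb+\rho_l$, where $\rho_l$ is the half-sum of the long
positive roots. In both cases every block is a single weight $\mu$, the module
$U_\mu$ is one-dimensional, and $V^{\nu=0}$ is the adjoint module of $[L,L]$ up
to trivial summands. So the algebras $\Lambda_\nu$ are polynomial rings. The
$\mathsf P_\mu(q)$ are the ordinary and the short Hall--Littlewood polynomials,
respectively, and Theorem~\ref{thm:HL} gives back the orthogonality relations
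of \cite{gu} and \cite[\S5]{pa}.

\subsection{}
Let $V=\g^{\oplus m}$ and $N=\mathfrak u^{\oplus m}$, where $\mathfrak u$ is
the nilradical of $\mathrm{Lie}\,B$. Corollary~\ref{cor:pos} applies when
$\mu-(m-1)\rho$ is dominant. The better of the two bounds in
\cite[Thm.\,3.2]{pa} requires $\mu-2(m-1)\rho$ to be dominant.

Next, let $\g\oplus V$ be a basic classical Lie superalgebra with any system of
positive roots, and let $\rho_1$ be the half-sum of the positive odd roots. The
module $V$ is self-dual. So the Kostka polynomials built from the positive odd
roots have non-negative coefficients whenever $\mu+\rho-\rho_1$ is dominant for
$\g$. For $\mathfrak{gl}(n|n)$ with all simple roots odd, $\rho-\rho_1$ is
central. This covers all dominant $\mu$, and is the case of the cyclic quiver
with two vertices in \cite{fi,hu}.

\subsection{}
Tor-independence in Theorem~\ref{thm:main} cannot be improved to flatness. Let
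$GL_n$ act on $n$ vectors and $n$ covectors. Then $\Z=[-n/2,n/2]^n$, and its
window is $\{0\}$. The quotient map is the multiplication of two $n\times n$
matrices. Its zero fibre has dimension $n^2+\lfloor n^2/4\rfloor$, so the map
is not flat for $n\ge2$.

Nor can $\Z$ be shrunk in general. Let $\BC^*$ act with weights $1,1,-1,-1$, so
that $\Z=[-1,1]$. Every shorter segment centred at $0$ has window $\{0\}$, but
$V/\!\!/G$ is a singular quadric. So Corollary~\ref{cor:kostant} would fail for
such a segment.

\subsection{}
The bound of Corollary~\ref{cor:pos} cannot be improved uniformly in $V$. For
$V=\g$, non-negativity for all $\lb$ holds exactly when $(\mu,\ap^\vee)\ge-1$
for all positive roots $\ap$ (Broer; see \cite[Introduction]{pa}). In type
$E_8$, no translate of $\X_+$ that strictly contains $\X_+$ satisfies this
condition. For an individual $V$, however, our condition is only sufficient,
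and we do not obtain an exact criterion like \cite[Thm.\,4.10]{pa}. The proof
also needs $N$ to be cut out by a linear form $\xi$, so it does not apply to
general $B$-stable ideals of $\mathfrak u$.

\end{document}
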